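\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\emax}{e_{\max}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ov}[1]{\overline{#1}}

\title[Irreversible enzyme reactions without entropy]{A short proof of exponential equilibration for irreversible enzyme reaction-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Braukhoff, Einav and Tang used a family of cut-off entropies to prove that the mass action reaction-diffusion model of an irreversible enzyme reaction converges exponentially to equilibrium. We give a short proof which needs only basic properties of the heat semigroup and Gronwall's lemma. A weighted mass of the substrate and the complex satisfies a linear differential inequality with an integrable error, and the enzyme is bounded pointwise because heat semigroups with different diffusivities commute. The same argument covers diffusing and immobile enzymes, and it includes global existence and boundedness in every dimension. It also gives the optimal decay rate of the substrate and the complex, and it extends to immobile enzymes which occupy only part of the domain.
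\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}
This note is about the long time behaviour of the reaction
\[
E+S\ \underset{k_r}{\overset{k_f}{\rightleftharpoons}}\ C\ \xrightarrow{\ k_c\ }\ E+P,
\]
in which an enzyme $E$ binds a substrate $S$ into a complex $C$, and the complex releases a product $P$. The rates $k_f,k_r,k_c$ are positive, and we abbreviate $K=k_r+k_c$.

\subsection{The setting of the problem}
Let $\Omega\subset\R^n$, $n\ge1$, be a bounded connected open set with boundary of class $C^{2+\zeta}$, $\zeta>0$, rescaled so that $|\Omega|=1$. The four concentrations solve
\begin{equation}\label{sys}
\begin{cases}
\partial_te-d_e\Delta e=-k_fes+Kc,\\
\partial_ts-d_s\Delta s=-k_fes+k_rc,\\
\partial_tc-d_c\Delta c=k_fes-Kc,\\
\partial_tp-d_p\Delta p=k_cc,
\end{cases}
\qquad x\in\Omega,\ t>0,
\end{equation}
with a homogeneous Neumann condition for each species that diffuses. The initial data $e_0,s_0,c_0,p_0$ are non-negative and bounded. We write $\norm{f}_q$ for the norm of $L^q(\Omega)$, $\ov f=\int_\Omega f\,dx$, and $\lambda$ for the first positive Neumann eigenvalue of $-\Delta$. Integrating the equations gives
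\begin{equation}\label{laws}
\ov e+\ov c=M_0:=\ov{e_0}+\ov{c_0},\qquad
\ov s+\ov c+\ov p=M_1:=\ov{s_0}+\ov{c_0}+\ov{p_0}.
\end{equation}
We assume $M_0>0$, since no reaction takes place otherwise. We always take $d_s,d_p>0$ and distinguish two cases.
\begin{itemize}
\item \emph{Full diffusion:} $d_e,d_c>0$. Here we set $e_\infty=M_0$.
\item \emph{Partial diffusion:} $d_e=d_c=0$. Here we set $e_\infty(x)=e_0(x)+c_0(x)$, and the equations give $e+c=e_\infty$ pointwise.
\end{itemize}
In both cases the limit of $(e,s,c,p)$ will be $(e_\infty,0,0,M_1)$.

\subsection{Known results}
For reversible reactions, explicit rates of equilibration are usually obtained by the entropy method. See \cite{DF06,FT18}, and \cite{Eli16} for the reversible enzyme reaction. The relative entropy is not available for \eqref{sys}, because two components of the equilibrium vanish. Braukhoff, Einav and Tang \cite{BET22} overcame this by truncating the entropy and adding a linear combination of $\ov s$ and $\ov c$. They estimate the dissipation separately on four subsets of $\Omega$, apply logarithmic Sobolev and Csisz\'ar--Kullback--Pinsker inequalities, and pass from $L^1$ to $L^\infty$ by interpolation. For full diffusion they take global existence and boundedness from the general theory in \cite{MT20}. We know of no other proof of their theorems. Other irreversible systems are studied in \cite{NT24}, and reactions confined to subsets of the domain in \cite{DPT24}.

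Global existence for the closely related reaction $A+B\rightleftharpoons C$ is classical. It is due to Rothe \cite{Rot84} for $n\le5$, and to Pierre, Morgan and Feng in all dimensions. We refer to \cite{Laa11} for the history and for a proof by the duality method of \cite{HMP87}.

\subsection{Main results}
For $b>0$ let
\begin{equation}\label{mu}
\mu(b)=\tfrac12\Big(k_fb+K-\sqrt{(k_fb+K)^2-4k_ck_fb}\Big).
\end{equation}
This is the smaller root of $z^2-(k_fb+K)z+k_ck_fb$. The polynomial is positive at $0$ and equals $-k_rk_c$ at $k_c$, so
\begin{equation}\label{muprop}
0<\mu(b)<k_c,\qquad \mu(b)\big(K-\mu(b)\big)=k_fb\big(k_c-\mu(b)\big).
\end{equation}
Once $\mu$ is fixed we put $\omega_a(t)=\ee^{-\min(a,\mu)t}$ for $a\ne\mu$, and $\omega_\mu(t)=(1+t)\ee^{-\mu t}$.

\begin{theorem}\label{thm:full}
Let $d_e,d_s,d_c,d_p>0$ and $\mu=\mu(M_0)$. Then \eqref{sys} has a unique non-negative bounded classical solution. There is an explicit constant $\mathcal C$, depending only on $\Omega$, the coefficients and the initial data, such that for all $t\ge0$
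\begin{gather*}
\norm{s(t)}_\infty+\norm{c(t)}_\infty\le\mathcal C\ee^{-\mu t},\\
\norm{e(t)-M_0}_\infty\le\mathcal C\omega_{d_e\lambda}(t),\qquad
\norm{p(t)-M_1}_\infty\le\mathcal C\omega_{d_p\lambda}(t).
\end{gather*}
\end{theorem}

\begin{theorem}\label{thm:partial}
Let $d_e=d_c=0$ and $d_s,d_p>0$. Suppose that $e_0+c_0\ge\beta>0$ a.e., and let $\mu=\mu(\beta)$. Then \eqref{sys} has a unique non-negative bounded strong solution. There is an explicit constant $\mathcal C$, depending only on $\Omega$, the coefficients, $\beta$ and the initial data, such that for all $t\ge0$
\[
\norm{s(t)}_\infty+\norm{c(t)}_\infty+\norm{e(t)-e_\infty}_\infty\le\mathcal C\ee^{-\mu t},\qquad
\norm{p(t)-M_1}_\infty\le\mathcal C\omega_{d_p\lambda}(t).
\]
\end{theorem}

\begin{remark}\label{rem:solutions}
Solutions are understood as in \cite{BET22}. For every $q\in(1,\infty)$, each component of a \emph{strong} solution on $[0,T)$ lies in $C([0,T);L^q)\cap W^{1,q}_{\rm loc}((0,T);L^q)$, each diffusing component also lies in $L^q_{\rm loc}((0,T);W^{2,q})$, and the equations and boundary conditions hold a.e. The solution is \emph{classical} if, moreover, it belongs to $C^{2,1}(\ov\Omega\times(0,T))$.
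\end{remark}

\begin{remark}\label{rem:implies}
These statements contain Theorems 1.1 and 1.2 of \cite{BET22} (we use the numbering of the arXiv version). Those theorems provide an explicit $\gamma>0$ such that, for any $\eta>0$ and $N=n(1+\eta)$, the $L^\infty$ distances to equilibrium decay with the following exponents, in some cases up to a power of $t$:
\[
\begin{array}{c|ccc}
 & s & c & e\\ \hline
\text{full diffusion} & 2\gamma/N & 2\gamma/N & \gamma/N\\
\text{partial diffusion} & 2\gamma/N & \min(K,2\gamma/N) & \min(K,2\gamma/N)
\end{array}
\]
For $p$ the exponent is $\min\big(4d_p(1-\varepsilon)/(C_PN),\,2\gamma/N\big)$, where $N\ge4$, $\varepsilon>0$ and $C_P$ is the Poincar\'e constant. Take
\[
\gamma=\min(\mu/2,\ d_e\lambda,\ d_p\lambda),
\]
omitting $d_e\lambda$ if $d_e=0$. Then each of these exponents is strictly smaller than the corresponding one above. The factor $1+t$ in $\omega_\mu$ is absorbed by the inequality $(1+t)\ee^{-\kappa t}\le1+1/\kappa$, $\kappa>0$. The particular $\gamma$ computed in \cite{BET22} is covered as well, see \S\ref{subsec:compare}.
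\end{remark}

The proof rests on one observation. For a suitable $\theta\in(0,1)$, the weighted mass $\M=\ov s+\theta\ov c$ satisfies
\[
\M'+\mu\M\le k_f\norm{e-e_\infty}_1\norm{s}_\infty .
\]
The factor $\norm{e-e_\infty}_1$ is integrable in time, because only a finite amount of substrate is available to react. The factor $\norm s_\infty$ is controlled by $\M$ through the smoothing of the heat flow, provided that $e$ is bounded. Gronwall's lemma then gives the decay directly in $L^\infty$. In particular, we never need a lower bound on $e$.

Two ingredients come from \cite{BET22}: the use of a linear combination of $\ov s$ and $\ov c$, there with a different weight, and the number $\mu(M_0)$, which appears there as the optimal rate for the linearised system. Our weight $(1,\theta)$ is the usual left Perron eigenvector of the linearised reaction. The upper bound on $e$ comes from the identity \eqref{identity}. It exploits the same cancellation between two equations as the duality method \cite{HMP87}, and it is related to the known pointwise bounds for time integrals of concentrations, see for instance \cite{BDD26}. We have not seen it in this form, although so simple an identity may have been noticed before.

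\subsection{The structure of the work}
In \S\ref{sec:mass} we prove the decay of $s$ and $c$ for solutions whose enzyme component is bounded. In \S\ref{sec:conv} we bound the enzyme and deduce Theorems \ref{thm:full} and \ref{thm:partial}. The remarks in \S\ref{sec:final}, which the proofs do not use, discuss the rates and remove the hypothesis $e_0+c_0\ge\beta$. Two routine arguments are recalled in Appendix \ref{app}.

\section{The Weighted Mass}\label{sec:mass}
We first collect what we need about the Neumann heat semigroup $G_t=\ee^{t\Delta}$. It preserves non-negativity, constants and integrals, and so it is a contraction on $L^1$ and on $L^\infty$. There is a constant $C_\Omega\ge1$ such that
\begin{equation}\label{smoothing}
\norm{G_tf}_\infty\le H(t)\norm f_1,\qquad H(t):=C_\Omega\max(1,t^{-n/2}),
\end{equation}
see \cite[Theorem 3.2.9]{Dav89}. Together with Poincar\'e's inequality this gives (see Appendix \ref{app})
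\begin{equation}\label{gap}
\norm{G_t(f-\ov f)}_q\le L\ee^{-\lambda t}\norm f_q,\qquad q\in\{1,\infty\},\quad L:=2C_\Omega^2\ee^{2\lambda}.
\end{equation}
If $d\ge0$ and $\partial_tu-d\Delta u=f$, with the Neumann condition when $d>0$, then Duhamel's formula reads
\begin{equation}\label{duhamel}
u(t)=G_{dt}u(0)+V_df(t),\qquad V_df(t):=\int_0^tG_{d(t-\tau)}f(\tau)\,d\tau .
\end{equation}
By \eqref{gap} it implies
\begin{equation}\label{osc}
\norm{u(t)-\ov u(t)}_q\le L\ee^{-d\lambda t}\norm{u(0)}_q+L\int_0^t\ee^{-d\lambda(t-\tau)}\norm{f(\tau)}_q\,d\tau,\qquad q\in\{1,\infty\}.
\end{equation}

Throughout this section $(e,s,c,p)$ is a non-negative strong solution on $[0,T)$, $T\le\infty$, which is bounded on compact time intervals. We treat both cases together by setting $b=M_0$ for full diffusion and $b=\beta$ for partial diffusion. Thus $e_\infty\ge b$ and $\mu=\mu(b)$. We also put
\[
B=\norm{s_0}_\infty+\norm{c_0}_\infty,\qquad
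R=\begin{cases}\dfrac{M_1}{k_c}+\dfrac{L}{d_e\lambda}\Big(M_0+\dfrac{2KM_1}{k_c}\Big)&\text{for full diffusion},\\[3mm]
\dfrac{M_1}{k_c}&\text{for partial diffusion}.\end{cases}
\]
The aim of the section is the following estimate.

\begin{theorem}\label{thm:decay}
Suppose that $e\le\emax$ on $\Omega\times[0,T)$ for a constant $\emax$, and let
\[
h=\frac1{2(K+k_f\emax)},\qquad A=4BH(d_sh)\exp\big(2k_fRH(d_sh)\big),\qquad A'=B+\frac{k_f\emax}{k_r}A .
\]
Then $\norm{s(t)}_\infty\le A\ee^{-\mu t}$ and $\norm{c(t)}_\infty\le A'\ee^{-\mu t}$ for $0\le t<T$.
\end{theorem}

We begin with the evolution of the weighted mass. Define
\[
\theta=\frac{k_r}{K-\mu}\in(0,1),\qquad \M(t)=\ov s(t)+\theta\,\ov c(t),\qquad \rho(t)=\norm{e(t)-e_\infty}_1 .
\]

\begin{lemma}\label{lem:mass}
For a.e.\ $t\in(0,T)$,
\begin{equation}\label{mass}
\M'+\mu\M=k_f(1-\theta)\int_\Omega(b-e)s\,dx\le k_f\,\rho\,\norm s_\infty .
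\end{equation}
\end{lemma}

\begin{proof}
Integrating the equations for $s$ and $c$ gives
\[
\M'=-k_f(1-\theta)\int_\Omega es\,dx+(k_r-\theta K)\ov c .
\]
The definition of $\theta$ says that $k_r-\theta K=-\mu\theta$, and \eqref{muprop} says that $\mu=k_f(1-\theta)b$. This proves the equality. The inequality follows from $b\le e_\infty$.
\end{proof}

Next we show that the error in \eqref{mass} has an integrable coefficient.

\begin{lemma}\label{lem:integrable}
We have $\int_0^T\rho\,dt\le R$.
\end{lemma}

\begin{proof}
Since $\ov p\,'=k_c\ov c$ and $0\le\ov p\le M_1$, we have $\int_0^T\ov c\,dt\le M_1/k_c$. For partial diffusion $\rho=\ov c$, and we are done.

For full diffusion, integrating the equation for $s$ gives
\[
k_f\int_0^T\!\!\int_\Omega es\,dx\,dt\le\ov{s_0}+k_r\int_0^T\ov c\,dt\le\frac{KM_1}{k_c}.
\]
Hence the source $f=Kc-k_fes$ of the enzyme equation satisfies $\int_0^T\norm f_1dt\le2KM_1/k_c$. Integrating \eqref{osc} in time, with $u=e$ and $q=1$, we get
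\[
\int_0^T\norm{e-\ov e}_1\,dt\le\frac L{d_e\lambda}\Big(M_0+\frac{2KM_1}{k_c}\Big).
\]
Finally, $\rho\le\norm{e-\ov e}_1+\ov c$ by \eqref{laws}.
\end{proof}

It remains to control $\norm s_\infty$ by $\M$ and to close the estimate.

\begin{proof}[Proof of Theorem \ref{thm:decay}]
Let $u(\tau)=\ee^{\mu\tau}s(\tau)$ and $Y(t)=\sup_{\tau\le t}\norm{u(\tau)}_\infty$, which is finite for $t<T$. Fix $t<T$ and let $\tau\in[0,t]$. Duhamel's formula for $\ee^{K\tau}c$, and the inequality $K-\mu>k_r$, give
\begin{equation}\label{cbound}
\ee^{\mu\tau}\norm{c(\tau)}_\infty\le\norm{c_0}_\infty+k_f\emax Y(t)\int_0^\tau\ee^{-(K-\mu)(\tau-\sigma)}d\sigma
\le\norm{c_0}_\infty+\frac{k_f\emax}{k_r}Y(t).
\end{equation}
Therefore, on $\Omega\times(0,t)$,
\[
\partial_\tau u-d_s\Delta u\le\mu u+k_r\ee^{\mu\tau}c\le(\mu+k_f\emax)Y(t)+k_r\norm{c_0}_\infty\le\frac{Y(t)+\norm{c_0}_\infty}{2h}.
\]
Apply Duhamel's formula to $u$, starting from time $0$ if $\tau\le h$ and from time $\tau-h$ otherwise. In the second case use \eqref{smoothing} and $\ov s\le\M$. With $H_*=H(d_sh)\ge1$ we obtain
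\[
\norm{u(\tau)}_\infty\le\norm{s_0}_\infty+H_*\sup_{\sigma\le t}\ee^{\mu\sigma}\M(\sigma)+\tfrac12\big(Y(t)+\norm{c_0}_\infty\big).
\]
By Lemma \ref{lem:mass} and $\M(0)\le B$, the supremum on the right is at most $B+k_f\int_0^t\rho Y\,d\sigma$. Taking the supremum over $\tau\le t$ and absorbing $Y(t)/2$ yields
\[
Y(t)\le4BH_*+2k_fH_*\int_0^t\rho(\sigma)Y(\sigma)\,d\sigma .
\]
Gronwall's lemma and Lemma \ref{lem:integrable} give $Y\le A$. The bound on $c$ now follows from \eqref{cbound}.
\end{proof}

\section{Convergence to Equilibrium}\label{sec:conv}
To apply Theorem \ref{thm:decay} we need a solution and a bound on its enzyme component. The local theory is standard \cite{Rot84}, and its proof is recalled in Appendix \ref{app}.

\begin{proposition}\label{prop:local}
System \eqref{sys} has a unique maximal strong solution which is bounded on compact subintervals of its interval of existence $[0,T)$. This solution is non-negative, and it is classical for full diffusion. If it is bounded on $\Omega\times[0,T)$, then $T=\infty$.
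\end{proposition}

\begin{lemma}\label{lem:enzyme}
The maximal solution satisfies $e\le\emax$ on $\Omega\times[0,T)$, where
\[
\emax=\begin{cases}(1+K)\,H\big(\min(d_e,d_c)\big)\,\norm{e_0+c_0}_\infty&\text{for full diffusion},\\
\norm{e_0+c_0}_\infty&\text{for partial diffusion}.\end{cases}
\]
\end{lemma}

\begin{proof}
For partial diffusion this follows from $e+c=e_0+c_0$. For full diffusion let $f=Kc-k_fes$, so that by \eqref{duhamel}
\begin{equation}\label{two}
e(t)=G_{d_et}e_0+V_{d_e}f(t),\qquad c(t)=G_{d_ct}c_0-V_{d_c}f(t).
\end{equation}
Define
\[
W_t=\int_0^tG_{d_e\tau+d_c(t-\tau)}\,d\tau .
\]
The substitution $\tau\mapsto t-\tau$ shows that $W_t$ is symmetric in $d_e$ and $d_c$. By Fubini's theorem, both $V_{d_c}V_{d_e}f(t)$ and $V_{d_e}V_{d_c}f(t)$ equal $\int_0^tW_{t-\sigma}f(\sigma)\,d\sigma$. Now apply $V_{d_c}$ to the first equation in \eqref{two}, apply $V_{d_e}$ to the second, and add. The terms containing $f$ cancel, and we are left with
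\begin{equation}\label{identity}
V_{d_c}e(t)+V_{d_e}c(t)=W_t(e_0+c_0).
\end{equation}
Since $V_{d_c}e\ge0$ and $f\le Kc$, it follows that
\begin{equation}\label{pointwise}
e(t)\le G_{d_et}e_0+KV_{d_e}c(t)\le G_{d_et}e_0+KW_t(e_0+c_0).
\end{equation}
For $t\le1$ the right-hand side is at most $(1+K)\norm{e_0+c_0}_\infty\le\emax$. For $t>1$ we use \eqref{pointwise} with $t-1$ as the initial time. By \eqref{smoothing} and \eqref{laws},
\[
e(t)\le G_{d_e}e(t-1)+KW_1\big(e(t-1)+c(t-1)\big)\le(1+K)H\big(\min(d_e,d_c)\big)M_0\le\emax.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:full} and \ref{thm:partial}]
By Lemma \ref{lem:enzyme} and Theorem \ref{thm:decay}, the maximal solution satisfies
\[
e\le\emax,\qquad \norm{s(t)}_\infty\le A\ee^{-\mu t},\qquad \norm{c(t)}_\infty\le A'\ee^{-\mu t}
\]
on $[0,T)$. Then \eqref{duhamel} gives $p\le\norm{p_0}_\infty+k_cA'/\mu$. The solution is therefore bounded, and $T=\infty$ by Proposition \ref{prop:local}. This settles existence, uniqueness and the estimates for $s$ and $c$. For partial diffusion it also settles the estimate for $e-e_\infty=-c$.

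It remains to treat $(u,d,u_\infty)=(p,d_p,M_1)$ and, for full diffusion, $(u,d,u_\infty)=(e,d_e,M_0)$. In either case $|\ov u-u_\infty|\le\ov s+\ov c$ by \eqref{laws}, and the source in the equation for $u$ is bounded in absolute value by $(KA'+k_f\emax A)\ee^{-\mu t}$. So \eqref{osc} with $q=\infty$ gives
\[
\norm{u(t)-u_\infty}_\infty\le(A+A')\ee^{-\mu t}+L\norm{u(0)}_\infty\ee^{-d\lambda t}
+L(KA'+k_f\emax A)\int_0^t\ee^{-d\lambda(t-\tau)-\mu\tau}d\tau .
\]
The integral is at most $\omega_{d\lambda}(t)/|d\lambda-\mu|$ if $d\lambda\ne\mu$, and at most $\omega_{d\lambda}(t)$ if $d\lambda=\mu$. The two exponentials are also at most $\omega_{d\lambda}(t)$, which finishes the proof.
\end{proof}

\section{Final Remarks}\label{sec:final}

\subsection{Comparison with the entropic rate}\label{subsec:compare}
Let $\gamma$ be the rate given by \cite[Theorem 2.2 and Remark 2.3]{BET22}. It is a minimum of several quotients. One of them has numerator at most $kk_c/2$ and denominator at least $k(1+K/(k_fb))$, where $k>0$ is a parameter of the entropy. Hence
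\[
2\gamma\le\frac{k_ck_fb}{k_fb+K}<\frac{k_ck_fb}{k_fb+K-\mu}=\mu .
\]
For full diffusion another quotient is at most $d_eC_{\rm LSI}/2$, where $C_{\rm LSI}$ is the logarithmic Sobolev constant of $\Omega$. Linearising that inequality at a constant gives $C_{\rm LSI}\le2\lambda$, so $\gamma\le d_e\lambda$. Finally, $C_P$ enters the proof in \cite{BET22} through the inequality $\norm{f-\ov f}_2^2\le C_P\norm{\nabla f}_2^2$, so the exponent for $p$ in Remark \ref{rem:implies} is at most $\min((1-\varepsilon)d_p\lambda,\gamma/2)$. All the exponents in that remark are thus smaller than ours for this $\gamma$ too.

\subsection{Optimality of the rate for full diffusion}
When $b=M_0$, the equality in \eqref{mass} gives $\M'+\mu\M\ge-k_f\norm{e-M_0}_\infty\M$. Therefore
\[
\norm{s(t)}_\infty+\norm{c(t)}_\infty\ge\M(t)\ge\M(0)\exp\Big(-k_f\int_0^\infty\norm{e(\tau)-M_0}_\infty d\tau\Big)\ee^{-\mu t},
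\]
and the integral is finite by Theorem \ref{thm:full}. So $\mu(M_0)$ is the exact decay rate of $(s,c)$ for every solution with $s_0+c_0\not\equiv0$.

\subsection{Immobile enzymes without a lower bound}
In \cite[Remark 1.5]{BET22} convergence for partial diffusion is left open when $e_0+c_0$ is not bounded away from zero. Our proof covers this case if the weight in $\M$ is allowed to depend on $x$. For $a\ge0$ let
\[
\ell(a)=\min\Big\{\int_\Omega\big(d_s|\nabla v|^2+ae_\infty v^2\big)dx\ :\ v\in H^1(\Omega),\ \norm v_2=1\Big\}.
\]
This function is continuous and non-decreasing, and $\ell(0)=0$. For $a>0$ it is positive, since a minimiser of zero energy would be constant, while $M_0>0$. As $(k_c-z)/(K-z)$ decreases to $0$ on $[0,k_c]$, there is a unique $\mu_*\in(0,k_c)$ such that
\[
\mu_*=\ell\Big(k_f\frac{k_c-\mu_*}{K-\mu_*}\Big).
\]

\begin{proposition}
Let $d_e=d_c=0$, $d_s,d_p>0$ and $M_0>0$. Then the conclusions of Theorem \ref{thm:partial} hold with $\mu=\mu_*$ and some constant $\mathcal C$, without any lower bound on $e_0+c_0$. If $s_0+c_0\not\equiv0$, the rate $\mu_*$ for $(s,c)$ cannot be improved.
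\end{proposition}

\begin{proof}
Put $\theta=k_r/(K-\mu_*)$ and $a=k_f(1-\theta)$, so that $\ell(a)=\mu_*$. A non-negative minimiser $\varphi$ for $\ell(a)$ solves $-d_s\Delta\varphi+ae_\infty\varphi=\mu_*\varphi$ with the Neumann condition. Duhamel's formula gives
\[
\ee^{-a\norm{e_\infty}_\infty t}G_{d_st}\varphi\le\varphi\le\ee^{\mu_*t}G_{d_st}\varphi .
\]
So $\varphi$ is bounded by \eqref{smoothing}, and bounded away from zero by \eqref{gap} with $t$ large. Rescale it so that $\varphi\ge1$, and redefine $\M=\int_\Omega\varphi(s+\theta c)\,dx$. Then $\ov s\le\M$ and $\M(0)\le\norm\varphi_\infty B$. Integrating by parts twice and using $e_\infty-e=c$, we find
\[
\M'+\mu_*\M=a\int_\Omega\varphi\,cs\,dx .
\]
The right-hand side is at most $k_f\norm\varphi_\infty\rho\norm s_\infty$, and this replaces Lemma \ref{lem:mass}. The rest of \S\ref{sec:mass} and \S\ref{sec:conv} does not involve $b$ and uses only $0<\mu<k_c$. It therefore applies unchanged, with $B$ and $R$ multiplied by $\norm\varphi_\infty$. The right-hand side is also non-negative, so $\M(t)\ge\M(0)\ee^{-\mu_*t}$, which proves optimality.
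\end{proof}

\appendix
\section{Additional Proofs}\label{app}

\begin{proof}[Proof of \eqref{gap}]
Let $g=f-\ov f$, so that $\norm g_1\le\norm g_q\le2\norm f_q$. For $t\le2$ the claim follows because $G_t$ is a contraction. For $t>2$, the estimate \eqref{smoothing} and Poincar\'e's inequality give
\[
\norm{G_tg}_q\le\norm{G_tg}_\infty\le C_\Omega\norm{G_{t-1}g}_2\le C_\Omega\ee^{-\lambda(t-2)}\norm{G_1g}_2\le C_\Omega^2\ee^{-\lambda(t-2)}\norm g_1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
We use two facts of linear theory, see \cite[Chapter IV]{LSU68} and \cite[Chapter 6]{PS16}. First, if $u(0)$ and $f$ are bounded, then \eqref{duhamel} is the unique strong solution of $\partial_tu-d\Delta u=f$, with the Neumann condition when $d>0$. Second, if $d>0$, this solution is locally H\"older continuous on $\ov\Omega\times(0,T)$, and it is classical whenever $f$ is locally H\"older continuous there.

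Write \eqref{sys} as $\partial_tU_i-d_i\Delta U_i=F_i(U)$, $i=1,\dots,4$. Suppose the initial data take values in $[0,m]$, and let $\Lambda=K+k_f(m+1)$. On the box $Q=[0,m+1]^4$ the functions $F_i(U)+\Lambda U_i$ are non-negative, bounded and Lipschitz. Hence, for a time $t_0>0$ depending only on $m$ and the reaction rates, the map
\[
U\longmapsto\Big(\ee^{-\Lambda t}G_{d_it}U_i(0)+\int_0^t\ee^{-\Lambda(t-\tau)}G_{d_i(t-\tau)}\big(F_i(U)+\Lambda U_i\big)(\tau)\,d\tau\Big)_{i=1}^4
\]
sends the set of measurable functions $\Omega\times(0,t_0)\to Q$ into itself and is a contraction in the $L^\infty$ norm. By the first fact, its fixed point is a non-negative strong solution. For full diffusion, the second fact shows that $U$, and hence $F(U)$, is locally H\"older continuous, so $U$ is classical.

Two bounded strong solutions with the same data coincide, by \eqref{duhamel} and Gronwall's lemma, since $F$ is locally Lipschitz. Finally, $t_0$ depends on the data only through $m$. A solution which is bounded on a finite interval $[0,T)$ can therefore be continued beyond $T$.
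\end{proof}

\end{document}
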